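\documentclass[twoside,12pt,leqno]{article}
\usepackage[top=28mm,bottom=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sE}{\mathcal E}
\newcommand{\sC}{\mathcal C}
\newcommand{\tX}{\widetilde X}
\newcommand{\be}{\mathbf e}
\newcommand{\sHom}{\mathcal H\mathit{om}}
\DeclareMathOperator{\Aut}{Aut}

\title{The 8-dimensional family of simply connected\\ Godeaux surfaces by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

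\begin{document}
\maketitle

\begin{abstract}
Schreyer and Stenger constructed an 8-dimensional locally complete family of
simply connected numerical Godeaux surfaces from the lines on an intersection
of four quadrics in $\PP^{11}$. We prove their theorem by classical projective
geometry, without computer algebra and without the Barlow surface.
\end{abstract}

\tableofcontents

\section*{Introduction}

A numerical Godeaux surface is a minimal surface of general type with
$p_g=q=0$ and $K^2=1$. The first simply connected example is due to Barlow
(\cite{Barlow}). Catanese and LeBrun (\cite{CL}, Theorem 7) showed that its
versal deformation space is smooth of dimension 8, and Lee and Park
(\cite{LP}, Section 7) obtained further examples by smoothing singular
rational surfaces. These methods do not describe the general deformation.

Schreyer and Stenger (\cite{SS}, Theorem 5.1 and Corollary 5.2) found such a
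description. To a line $\ell$ on a certain intersection $Q\subset\PP^{11}$ of
four quadrics they attach a system of linear equations. For general $\ell$ it
has four independent solutions, and the resulting $\PP^3$-bundle, modulo a
3-dimensional torus, is a locally complete 8-dimensional family of simply
connected Godeaux surfaces. Their proof uses a structure theorem for the
resolution of the canonical ring, a criterion for a module to be a ring, and
machine computations of the syzygies and degeneracy loci of a $42\times32$
matrix. The fundamental group comes from Barlow's theorem, after a further
machine computation has located her surface in the family.

The proof given here needs none of these. Its starting point, in
Section \ref{sec:arcs}, is that a general point of $Q$ encodes four arcs of
length 3 in $\PP^3$ which together form a complete intersection of type
$(2,2,3)$. In Section \ref{sec:surfaces} we pass canonical curves of genus 4
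through these arcs. Along a line, the choices form a vector bundle of rank 6
and degree $-2$, so the number four is an Euler characteristic. The curves
sweep out a surface whose invariants follow from adjunction. Two open
conditions are required, and in Section \ref{sec:line} we check them on one
line with coefficients $0,\pm1$. In Section \ref{sec:dominant} we state and
prove the theorem. Simple connectivity is deduced from the commutativity of
$\pi_1((\CC^*)^3)$, and local completeness from the residue theorem. The last
subsection serves only to identify our linear system with that of \cite{SS}.

The variety $Q$, its torus action and the two steps of the construction are
due to Schreyer and Stenger. The study of the bicanonical fibration in
$\PP^1\times\PP^3$, on a divisor of bidegree $(7,2)$, goes back to Catanese and
Pignatelli (\cite{CP}). Szab\'o (\cite{Szabo}, Sections 2 and 3), starting from
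\cite{SS}, writes members of the family as divisors of bidegree $(-6,3)$ on this
threefold and obtains fundamental groups from vanishing cycles found by
computer. Lemma \ref{lem:good} is a Cayley--Bacharach argument of a familiar
kind (compare \cite{DGO}), and the way we exclude torsion follows Miyaoka
(\cite{Miyaoka}). Expansions in normalized parameters at marked points, as in
Section \ref{sec:complete}, are used in a similar way by Polishchuk
(\cite{Pol}).

\section{Preliminaries}

We work over $\CC$ with the following conventions.
\begin{itemize}
\item The letters $i,j,k,l$ stand for pairwise distinct elements of
$\{0,1,2,3\}$.
\item $V=\langle y_0,\dots,y_3\rangle$ is the space of linear forms on $\PP^3$,
and $p_0,\dots,p_3$ are the coordinate points.
\item $\PP(T)$ is the space of one-dimensional subspaces of $T$.
\item A numerical Godeaux surface is \emph{marked} if the base scheme of
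$|2K|$ consists of four reduced points and these have been numbered.
\end{itemize}
A numerical Godeaux surface has $H^1(nK)=0$ for all $n$, $h^0(2K)=2$,
$h^0(3K)=4$, and a finite automorphism group (see \cite{BHPV}). We also use two
standard facts from topology.
\begin{itemize}
\item[(T1)] If $Y'$ is a non-empty Zariski open subset of a smooth irreducible
variety $Y$, then $\pi_1(Y')\to\pi_1(Y)$ is surjective. The kernel is normally
generated by one meridian for each divisorial component of $Y\setminus Y'$.
\item[(T2)] If a smooth projective surface is fibred over $\PP^1$ with a
section, then its fundamental group is generated by that of a smooth fibre.
\end{itemize}
For (T2), remove the singular fibres, apply (T1), and contract the loops of the
base inside the section.

\section{Four arcs and four quadrics in $\PP^{11}$}\label{sec:arcs}

Let $a=(a_{ij})$ be coordinates on $\PP^{11}$. We call
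$(a_{ij},a_{ik},a_{il})$ the $i$-th \emph{row} of $a$. Put
\[
m_{il}=a_{ij}a_{ik},\qquad q_l=m_{il}+m_{jl}+m_{kl},\qquad
\delta_l=a_{ij}a_{jk}a_{ki}+a_{ji}a_{kj}a_{ik}.
\]
Let $Q=V(q_0,\dots,q_3)$, and let $F_1(Q)$ be its Fano scheme of lines. The
quadrics of \cite{SS} are $\pm\sum_{i\ne l}(-1)^im_{il}$. Multiplying rows 1
and 3 by $\sqrt{-1}$ turns them into ours.

In the algebra $A=\prod_{i=0}^3\CC[\varepsilon_i]/(\varepsilon_i^3)$, with
idempotents $1_i$, set
\[
y_j=1_j+\sum_{i\ne j}(a_{ij}\varepsilon_i-a_{ji}^2\varepsilon_i^2),\qquad
z_j=\varepsilon_j-\sum_{i\ne j}a_{ji}\varepsilon_i^2 .
\]
If no row of $a$ vanishes, the $y_j$ embed $\operatorname{Spec}A$ as a scheme
$Z_a\subset\PP^3$ of length 12, with one arc at each $p_i$. It depends only on
the point $a\in\PP^{11}$. Let $I_d(a)$ be the space of forms of degree $d$
vanishing on $Z_a$. For $a\in Q$ a comparison of components gives
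\begin{equation}\label{eq:rel}
\begin{gathered}
y_iy_j=a_{ij}z_i+a_{ji}z_j,\qquad
y_jz_i=a_{ij}(\varepsilon_i^2-\varepsilon_j^2),\qquad y_iz_i=\varepsilon_i,\\
y_i^3=1_i,\qquad
y_iy_jy_k=m_{il}\varepsilon_i^2+m_{jl}\varepsilon_j^2+m_{kl}\varepsilon_k^2 .
\end{gathered}
\end{equation}
The $k$-th component of the first identity is the equation $q_l=0$. Thus
quadrics restrict into the span of the eight independent elements $y_i^2,z_i$.
Cubics restrict into the kernel of the functional $\theta\colon A\to\CC$ which
adds the coefficients of the four $\varepsilon_i^2$. Moreover,
\begin{equation}\label{eq:I2}
I_2(a)=\Big\{\sum_{i<j}c_{ij}y_iy_j\ \Big|\ \sum_{j\neq i}c_{ij}a_{ij}=0
\text{ for all }i\Big\},\qquad c_{ji}=c_{ij}.
\end{equation}
Such a quadric is singular at $p_l$ if and only if it does not involve $y_l$.
The three remaining equations in \eqref{eq:I2} have determinant $\pm\delta_l$.
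So $I_2(a)$ has a non-zero member singular at $p_l$ if and only if
$\delta_l(a)=0$.

\begin{definition}
A point $a\in Q$ is \emph{good} if no row of $a$ vanishes and $Z_a$ is a
complete intersection of two quadrics and a cubic. A line in $Q$ is \emph{good}
if all its points are.
\end{definition}

At a good point, the restriction maps for quadrics and cubics attain their
maximal ranks 8 and 11. Hence the three equations extend to nearby points of
$Q$, and goodness is an open condition.

\begin{lemma}\label{lem:good}
Let $a\in Q$ have no vanishing row. If $I_2(a)$ is a pencil without a fixed
plane, then $a$ is good. This is the case if at most one $\delta_l(a)$ is zero.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the base curve of the pencil and $\sJ\subset\sO_\Gamma$ the
ideal of $Z_a$. Since $\omega_\Gamma\cong\sO_\Gamma$, there is an exact sequence
\[
0\to\sO_\Gamma\to\sHom(\sJ,\sO_\Gamma)\to\omega_{Z_a}\to0 .
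\]
The functional $\theta\in H^0(\omega_{Z_a}(-3))$ kills all cubics. By Serre
duality it lifts to a map $\vartheta\colon\sJ\to\sO_\Gamma(-3)$. As
$\theta(\varepsilon_i^2)\ne0$ for all $i$, it generates $\omega_{Z_a}(-3)$. So
every function annihilating $\vartheta$ vanishes on $Z_a$.

Suppose that $\vartheta$ is not injective. Then it is a non-unit at the generic
point of some integral curve $\Gamma_1\subset\Gamma$, and its image lies in the
twisted ideal of $\Gamma_1$. Therefore the subsheaf
$\omega_{\Gamma_1}=\sHom(\sO_{\Gamma_1},\sO_\Gamma)$ of $\sO_\Gamma$ annihilates
$\vartheta$. By Riemann--Roch, $\omega_{\Gamma_1}(2)$ has a non-zero section.
This is a third quadric through $Z_a$, a contradiction. So $\vartheta$ is
injective. Its source and target have Euler characteristic $-12$, hence it is an
isomorphism, and $\sJ$ is generated by a cubic.

It remains to prove the last claim. Being singular at $p_l$ imposes at most two
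conditions on $I_2(a)$, so $\dim I_2(a)\ge3$ forces all $\delta_l$ to vanish.
Suppose that $I_2(a)=\lambda\cdot\langle\lambda_1,\lambda_2\rangle$. As no
squares occur, $\lambda$ has no variable in common with $\lambda_1,\lambda_2$,
and so it omits at least two variables. For each such $y_l$ some member of the
pencil omits $y_l$, and $\delta_l=0$.
\end{proof}

\section{From lines to Godeaux surfaces}\label{sec:surfaces}

Let $\ell\subset Q$ be a good line. The spaces $I_2(a)$ and $I_3(a)$ form
bundles $\sI_2$ and $\sI_3$ of ranks 2 and 9 on $\ell$. They are the kernels of
the restriction maps
\[
S^dV\otimes\sO\to\sO^4\oplus\sO(1)^4\oplus\sO(2)^4 .
\]
For $d=2$ the image projects isomorphically onto $\sO^4\oplus\sO(1)^4$. For
$d=3$ it is $\ker\theta=\sO^4\oplus\sO(1)^4\oplus\sO(2)^3$. Hence
\[
\deg\sI_2=-4,\qquad\deg\sI_3=-10,\qquad\sI_3/(V\otimes\sI_2)\cong\sO(6).
\]
Let $\sE$ be the bundle of pairs of maps $f\colon\sI_2\to\sO(3)$ and
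$g\colon\sI_3\to V\otimes\sO(3)$ such that $g(yP)=f(P)y$ for $y\in V$ and
$P\in\sI_2$. The exact sequence
\begin{equation}\label{eq:E}
0\to V\otimes\sO(-3)\to\sE\to\sI_2^*(3)\to0
\end{equation}
shows that $\sE$ has rank 6 and degree $-2$. Our solution space is
\[
T_\ell=H^0(\ell,\sE),\qquad \dim T_\ell=4+h^1(\sE).
\]
By \eqref{eq:E}, a section $s=(f,g)\in T_\ell$ is determined by $f$.

Choose generators $P_1,P_2,G$ of degrees $2,2,3$ for the ideal of $Z_a$. Then
$s(a)$ amounts to two numbers $f_1=f(P_1)$, $f_2=f(P_2)$ and a linear form
$\lambda=g(G)$. Consider the equations
\begin{equation}\label{eq:aff}
P_1(y)=f_1,\qquad P_2(y)=f_2,\qquad G(y)=\lambda(y)
\end{equation}
in $\CC^4$. Their ideal does not depend on the generators. If $f(a)\ne0$, we can
choose \emph{adapted} generators, with $(f_1,f_2,\lambda)=(0,1,0)$, and we put
\[
C_{s,a}=V(P_1,G)\subset\PP^3 .
\]
The quadric $P_2$ cuts out $Z_a$ on this curve, and \eqref{eq:aff} defines an
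\'etale double cover of $C_{s,a}\setminus Z_a$. If $f$ vanishes nowhere, the
curves $C_{s,a}$ are the fibres of a surface $\tX_s\subset\ell\times\PP^3$, which
is defined by $\ker f$ and $\ker g$. It contains the sections
$E_i=\ell\times\{p_i\}$.

\begin{lemma}\label{lem:t}
There are linear forms $t_0,\dots,t_3$ on $T_\ell$ such that for every
$a\in\ell$ the following hold.
\begin{itemize}
\item[(a)] If $f(a)\neq0$, then $C_{s,a}$ is smooth at $p_i$ if and only if
$t_i(s)\ne0$.
\item[(b)] If $0\ne P\in I_2(a)$ is singular at $p_i$, then $f(P)=0$ if and only
if $t_i(s)=0$.
\item[(c)] If $G\in I_3(a)$ is singular at $p_i$ and $t_i(s)=0$, then
$g(G)(p_i)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The bundle $N_i=\sI_3/(\langle y_j,y_k,y_l\rangle\otimes\sI_2)$ has rank 3 and
degree 2. Differentiation at $p_i$ maps it onto the conormal space of the arc,
which is the kernel of $(a_{ij},a_{ik},a_{il})\colon\sO^3\to\sO(1)$. So the
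classes of cubics singular at $p_i$ form a subbundle $\sO(3)\subset N_i$. On this
subbundle the map $N_i\to\sO(3)$, $G\mapsto g(G)(p_i)$, is multiplication by a
constant $t_i(s)$. This gives (c). In (b) the subbundle is spanned at $a$ by
$y_iP$. For (a), take adapted generators. The kernel of $N_i\to\sO(3)$ at $a$ is
spanned by $y_iP_1$ and $G$, and the curve is smooth at $p_i$ if and only if
differentiation is injective on this kernel.
\end{proof}

\begin{definition}
A good line $\ell$ is \emph{regular} if
\begin{itemize}
\item[(R1)] $H^1(\sE)=H^0(\sE(-1))=0$, and
\item[(R2)] the map $T_\ell\to I_2(a)^*$, $s\mapsto f(a)$, is surjective for all
$a\in\ell$.
\end{itemize}
\end{definition}

Regularity is an open condition on $F_1(Q)$. Condition (R1) says that
$\dim T_\ell=4$ and that $s\mapsto s(a)$ is injective for all $a$. By (R2), the
sections for which $f$ has a zero form a union of lines
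$R\subset\PP(T_\ell)=\PP^3$, which is closed, irreducible and of dimension at
most 2.

\begin{proposition}\label{prop:smooth}
If $\ell$ is regular and $s\in T_\ell$ is general, then $f$ vanishes nowhere and
$\tX_s$ is smooth.
\end{proposition}

\begin{proof}
A general $s$ is not in $R$. Since $\delta_i$ has a zero on $\ell$, condition (R2)
and Lemma \ref{lem:t}(b) show that $t_i\neq0$. So $\tX_s$ is smooth along the
$E_i$ for general $s$.

Now choose $P_1,P_2,G$ locally on $\ell$ and regard \eqref{eq:aff} as three
equations in $(s,a,y)$. By generic smoothness it suffices to show that the
solutions at which the Jacobian has rank less than 3 do not dominate $T_\ell$. At
such a solution, a non-trivial combination of the equations, with coefficients
$\mu_1,\mu_2,\mu_3$, has zero differential. The derivative in $s$ says that the
functional
\[
(f_1,f_2,\lambda)\mapsto\mu_1f_1+\mu_2f_2+\mu_3\lambda(y)
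\]
on $\sE_a$ annihilates $T_\ell$. By (R2) we may take $\mu_3=1$. By (R1) the
annihilator of $T_\ell$ has dimension 2, so $(a,\mu_1,\mu_2,y)$ varies in a set of
dimension 3. These data determine $f_1=P_1(y)$ and $f_2=P_2(y)$, and the
derivative in $y$ gives $\lambda=d_y(G+\mu_1P_1+\mu_2P_2)$. Thus they determine
$s(a)$ and hence $s$. As $\dim T_\ell=4$, we are done.
\end{proof}

\begin{proposition}\label{prop:godeaux}
If $f$ vanishes nowhere and $\tX_s$ is smooth, then the $E_i$ are $(-1)$-curves.
Their contraction $X_s$ is a marked numerical Godeaux surface with
$H_1(X_s,\ZZ)=0$. The projections to $\ell$ and $\PP^3$ are given by $|2K|$ and
$|3K|$.
\end{proposition}

\begin{proof}
Let $C$ be the class of a fibre, $H$ the pullback of a plane, and $E=\sum E_i$.
The two equations of the fibres span the line bundles $\ker f\cong\sO(-7)$ and
$\ker g/(V\otimes\ker f)\cong\sO(6)$. By adjunction the canonical class has
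bidegree $(-2,-4)+(7,2)+(-6,3)=(-1,1)$. The quadrics $P_2$ span
$\sI_2/\ker f\cong\sO(3)$ and cut out $3E$. Thus
\begin{equation}\label{eq:classes}
K_{\tX_s}\sim H-C,\qquad 3E\sim2H-3C .
\end{equation}
The direct images of the canonical sheaf on $\ell$ are $V\otimes\sO(-1)$ and
$\omega_\ell$, so $p_g=q=0$. As $K_{\tX_s}E_i=-1$, the $E_i$ are $(-1)$-curves.
The pullback $K=H-C-E$ of the canonical class of $X_s$ satisfies $3K\sim H$ and
$2K\sim C+E$ by \eqref{eq:classes}. Hence $K$ is nef and $4K^2=(C+E)^2=4$. This
proves everything except the claim on $H_1$.

Suppose that $\tau\ne0$ is a torsion class. By Riemann--Roch there are curves
$D\in|K+\tau|$ and $D'\in|K-\tau|$, and $h^0(3K-D)\ge2$. So $|3K|$ maps $D$ into
a line. But $D+D'\in|2K|$ is one of the curves $C_{s,a}$, so $|3K|$ embeds $D$
with degree 3. This is impossible. Since $q=0$, we get $H_1(X_s,\ZZ)=0$.
\end{proof}

\section{A point of the Fano variety of lines $F_1(Q)$}\label{sec:line}

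Let $\ell_0$ be the line with coordinates $(u:v)$ given by
\[
(a_{ij})=\begin{pmatrix}
\cdot&u&v&v\\ -v&\cdot&u+v&v\\ -v&-v&\cdot&u\\ u-v&-v&v&\cdot
\end{pmatrix},\quad\text{so that}\quad
(m_{il})=v\begin{pmatrix}
\cdot&v&u&u\\ u+v&\cdot&-v&-u-v\\ -u&-u&\cdot&v\\ -v&u-v&v-u&\cdot
\end{pmatrix}.
\]
The columns of the second matrix sum to zero, so $\ell_0\subset Q$. On $\ell_0$
we have
\begin{align*}
\delta_0&=-v(u^2+uv+v^2),&\delta_1&=v(u^2-uv-v^2),\\
\delta_2&=v(u^2-uv+v^2),&\delta_3&=-v(u^2+uv-v^2).
\end{align*}
The quadratic factors have eight distinct zeros, which we call the \emph{special}
points. At the point $a_*$ where $v=0$ we have
$I_2(a_*)=\langle y_0y_2,y_1y_3\rangle$. No row vanishes anywhere on $\ell_0$, so
the line is good by Lemma \ref{lem:good}. We call $a\in\ell_0$ \emph{ordinary} if
all $a_{ij}$ and $\delta_l$ are non-zero at $a$.

\begin{lemma}\label{lem:fano}
$F_1(Q)$ is smooth of dimension $8$ at $\ell_0$.
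\end{lemma}

\begin{proof}
The 20-dimensional Grassmannian of lines contains $F_1(Q)$ as the zero scheme of
the 12 coefficients of the $q_l|_\ell$. Their differential is surjective if the
vectors
$\partial_{ij}=\partial(q_0,\dots,q_3)/\partial a_{ij}=a_{ik}\be_l+a_{il}\be_k$
span $\langle u,v\rangle\otimes\CC^4$. On $\ell_0$,
\begin{gather*}
\partial_{23}=-v(\be_0+\be_1),\qquad\partial_{30}=v(\be_1-\be_2),\qquad
\partial_{01}=v(\be_2+\be_3),\\
\partial_{32}-\partial_{23}-\partial_{20}=v\be_3 .
\end{gather*}
These span $v\CC^4$. Finally $\partial_{i,i+2}\equiv u\be_{i+3}$ modulo $v$, with
indices read modulo 4.
\end{proof}

To find the sections of $\sE$ on $\ell_0$ we use a fixed pencil of conics.
Consider the plane $\PP(\CC^4/\CC(1,1,1,1))$ with coordinates $w_0,\dots,w_3$, and
the four points $r_i$ given by the unit vectors. Let $W$ be the 2-dimensional
space of conics through these points. As $q_l=0$,
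\[
Y_l=m_{il}w_i+m_{jl}w_j+m_{kl}w_k
\]
is a linear form on this plane. It vanishes at $r_l$. For
$P=\sum c_{ij}y_iy_j\in I_2(a)$ put
\[
\kappa(P)=\sum_{i<j}c_{ij}Y_kY_l .
\]
The value of $\kappa(P)$ at $r_i$ is $a_{ij}a_{ik}a_{il}\sum_{n\ne i}c_{in}a_{in}=0$,
so $\kappa(P)\in W$. If $P$ is singular at $p_l$, then
$\kappa(P)=Y_l(c_{ij}Y_k+c_{ik}Y_j+c_{jk}Y_i)$. The second factor takes the value
$a_{il}(c_{ij}a_{ij}+c_{ik}a_{ik})=0$ at $r_i$, and likewise vanishes at $r_j$ and
$r_k$. So $\kappa(P)=0$ in this case.

Let $a$ be ordinary. The coefficients of $w_i,w_j,w_k$ in $Y_i,Y_j,Y_k$ have
determinant $a_{il}a_{jl}a_{kl}\delta_l\neq0$. Hence the four lines $L_l=V(Y_l)$
are in general position, and $\sum\gamma_lY_l=0$ with all $\gamma_l\neq0$. The map
\begin{equation}\label{eq:cayley}
y_l=Y_iY_jY_k
\end{equation}
is the classical parametrization of the Cayley cubic
$G_a=\sum_l\gamma_ly_iy_jy_k$. It blows up the six points $L_i\cap L_j$ and
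contracts $L_l$ to the node $p_l$. The last identity in \eqref{eq:rel} shows that
$G_a\in I_3(a)$. A quadric $P\in I_2(a)$ pulls back to $Y_0Y_1Y_2Y_3\,\kappa(P)$.
In particular $\kappa$ is injective at $a$.

Write $T=T_{\ell_0}$ and $T^0=\{s\in T\mid f(a_*)=0\}$. Applying
Lemma \ref{lem:t}(b) at $a_*$ we get
\begin{equation}\label{eq:tstar}
t_0=0\Leftrightarrow f(y_1y_3)=0\Leftrightarrow t_2=0,\qquad
t_1=0\Leftrightarrow f(y_0y_2)=0\Leftrightarrow t_3=0 .
\end{equation}
So $T^0$ is the common kernel of the $t_i$.

\begin{proposition}\label{prop:regular}
The line $\ell_0$ is regular. There is an isomorphism $T^0\cong W^*$,
$s\mapsto\sigma$, such that $f=v^{-1}\sigma\circ\kappa$.
\end{proposition}

\begin{proof}
As $v$ divides every $Y_l$, we have a map
$\kappa'=v^{-2}\kappa\colon\sI_2\to W\otimes\sO(2)$. Its determinant is a non-zero
form of degree 8 which vanishes at the eight special points. So these zeros are
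simple and there are no others. At a special point, $\ker\kappa'$ is spanned by a
quadric which is singular at some $p_l$.

Let $s\in T^0$. By Lemma \ref{lem:t}(b), $f$ kills these eight kernels. Hence
$f=\varphi\circ\kappa'$ for a map $\varphi\colon W\otimes\sO(2)\to\sO(3)$. Since
$\varphi$ vanishes at $a_*$, it equals $v\sigma$ with $\sigma\in W^*$. This embeds
$T^0$ into $W^*$. But $T^0$ has codimension at most 2 in $T$, and $\dim T\ge4$.
Therefore $T^0\cong W^*$, $\dim T=4$, and (R2) holds at $a_*$. In particular no
$t_l$ is identically zero.

At a point $a\ne a_*$ which is not special, $T^0$ maps isomorphically onto
$I_2(a)^*$. At a special point its image is the annihilator of $\ker\kappa'$, and
the image of a section with $t_l\ne0$ lies outside this annihilator. This proves
(R2). Finally, if $H^0(\sE(-1))\ne0$, some $s\neq0$ in $T$ vanishes at an ordinary
point. Then all $t_i(s)$ vanish by their definition. So $s\in T^0$ and $\sigma=0$,
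a contradiction.
\end{proof}

\begin{lemma}\label{lem:nodes}
Let $0\ne s\in T^0$. For all but finitely many $a\in\ell_0$, the curve $C_{s,a}$
has an ordinary node at each $p_i$ and at most one further singular point, which
is also an ordinary node. The fifth node occurs for only three points of
$\PP(T^0)$.
\end{lemma}

\begin{proof}
Let $a$ be ordinary. By Lemma \ref{lem:t}(c) we have $g(G_a)=0$. As $G_a$ is
irreducible, $C_{s,a}=V(P_1,G_a)$, where $P_1$ spans $\ker f(a)$. So $C_{s,a}$ is
the image under \eqref{eq:cayley} of the conic $D$ defined by $\ker\sigma\subset W$.
This conic does not depend on $a$. It is smooth, or it is one of the three line
pairs in $W$, which are smooth at the $r_l$. It suffices to show that, for general
$a$, it meets each $L_l$ in two distinct points and avoids the points
$L_i\cap L_j$.

The first property holds because $L_l$ moves in the pencil of lines through $r_l$,
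as the columns of $(m_{il})$ show. For the second, write
\[
Y_i=m_{ki}(w_k-w_j)+m_{li}(w_l-w_j),\qquad Y_j=m_{kj}(w_k-w_i)+m_{lj}(w_l-w_i).
\]
The point $L_i\cap L_j$ is not a base point of $W$, and the member of $W$ through
it is
\[
a_{kj}a_{li}\,(w_k-w_j)(w_l-w_i)=a_{ki}a_{lj}\,(w_k-w_i)(w_l-w_j).
\]
The entries $a_{n,n+1}$ are non-zero at $a_*$, and all other entries are $\pm v$.
Exactly one of the products $a_{kj}a_{li}$ and $a_{ki}a_{lj}$ involves an entry of
the first kind. So their ratio is not constant, and this member differs from $D$
for general $a$.
\end{proof}

\section{The dominant component}\label{sec:dominant}

Let $L\subset F_1(Q)$ be the set of regular lines which are smooth points of
$F_1(Q)$ and lie on the component through $\ell_0$. Let $M$ be the set of pairs
$(\ell,[s])$ with $\ell\in L$ and $[s]\in\PP(T_\ell)$ such that $f$ vanishes
nowhere and $\tX_s$ is smooth.

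\begin{theorem}[Schreyer--Stenger]\label{thm:main}
The set $L$ is open in $F_1(Q)$, smooth and irreducible of dimension $8$. For
$\ell\in L$ the space $T_\ell$ has dimension $4$. It is isomorphic to the solution
space of the linear system for the $o$- and $c$-variables in \cite{SS}.
\end{theorem}

\begin{corollary}[Schreyer--Stenger]\label{cor:main}
The variety $M$ is irreducible of dimension $8+3$ and maps onto $L$. The $X_s$ form
a locally complete family of simply connected marked numerical Godeaux surfaces
over $M$. The torus $(\CC^*)^3$ acts on $M$ with finite stabilizers, and each
isomorphism class of surfaces is a finite union of orbits. Thus the family has $8$
moduli.
\end{corollary}

Lemma \ref{lem:fano} and Proposition \ref{prop:regular} give the first two sentences
of the theorem. By Proposition \ref{prop:smooth}, $M$ is an open subset of a
$\PP^3$-bundle over $L$ and meets every fibre. By Proposition \ref{prop:godeaux} it
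carries a family of marked Godeaux surfaces. The following three subsections prove
the remaining assertions.

\subsection{The fundamental group}

Since $M$ is connected, it suffices to treat the line $\ell_0$. Let
$\Omega\subset\PP(T)$ be the open set where no $t_i$ vanishes.

\begin{lemma}\label{lem:div}
Let $\Delta\subset\PP(T)$ be an irreducible surface which meets $\Omega$. Then
$C_{s,a}$ is smooth for general $(s,a)\in\Delta\times\ell_0$.
\end{lemma}

\begin{proof}
Suppose that all these curves are singular. The surface $\Delta$ meets the line
$\PP(T^0)$. Let $s'$ be any point of intersection, choose an ordinary point $a'$ as
in Lemma \ref{lem:nodes}, and let $(s,a)\in\Omega\times\ell_0$ be close to
$(s',a')$.

We claim that $C_{s,a}$ is smooth in a fixed neighbourhood of $p_i$. Take adapted
generators. As $\delta_i(a)\ne0$, the quadric $V(P_1)$ has local coordinates
$\varepsilon$ and $\eta=P_2$ at $p_i$ in which
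$G=\varepsilon^3-\eta\,h(\varepsilon,\eta)$. All of this depends holomorphically on
$(s,a)$. Since $C_{s',a'}$ has an ordinary node, $h_\varepsilon$ is a unit. At a
singular point, $3\varepsilon^2=\eta h_\varepsilon$ and $h=-\eta h_\eta$. Hence
$\eta=O(\varepsilon^2)$ and $\varepsilon^3=-\eta^2h_\eta=O(\varepsilon^4)$, which
forces $\varepsilon=\eta=0$. But $p_i$ itself is a smooth point, because
$s\in\Omega$. This proves the claim.

For $s\in\Delta\cap\Omega$ the curve $C_{s,a}$ is singular. So $C_{s',a'}$ has a
fifth node, and by the Morse lemma $C_{s,a}$ has exactly one singular point. As $s'$
was arbitrary, Lemma \ref{lem:nodes} shows that $\Delta$ does not contain
$\PP(T^0)$. The irreducible set $R$ does contain this line, so we may choose
$s\notin R$. Then the singular points of the general fibres of $\tX_s\to\ell_0$
trace out a section $\Sigma$. It is disjoint from the $E_i$, since all fibres are
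smooth there. The quadrics $P_2$ give a section of $2H-3C$ which vanishes only on
the $E_i$. Hence $2H\Sigma=3C\Sigma=3$, which is absurd.
\end{proof}

\begin{proposition}
The surfaces $X_s$ are simply connected.
\end{proposition}

\begin{proof}
We study the curves $C_{s,a_*}$ for $s\in\Omega$. By (R1), the linear forms
$\lambda$ which the sections in $T^0$ define at $a_*$ fill a 2-dimensional space
$S\subset V$. Let $B\subset\PP^3$ be the line $V(S)$. By \eqref{eq:tstar}, the curve
$C_{s,a_*}$ lies on a smooth quadric $y_0y_2=c\,y_1y_3$, and apart from the $p_i$ it
lies in the torus $(\CC^*)^3\subset\PP^3$.

\emph{Step 1: the general curve $C_{s,a_*}$ is smooth.} For general $s$, the quadric
meets $B\cap(\CC^*)^3$ in finitely many points. In terms of adapted generators, the
curves belonging to $s+T^0$ are cut on it by the cubics $G+\lambda P_2$ with
$\lambda\in S$. They are smooth at the $p_i$. Any other base point is one of the
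finitely many points just mentioned, and there some $\lambda\in S$ has non-zero
differential on the quadric. Now apply Bertini's theorem.

\emph{Step 2: the total space.} By Step 1, the total space of the flat family
$(C_{s,a_*})_{s\in\Omega}$ is irreducible. Let $\sC$ be its smooth locus. Fix
$y\in(\CC^*)^3\setminus B$, normalized by $y_0=1$, and read \eqref{eq:aff} at $a_*$
as equations for $s\in T$. The first two determine $s$ modulo $T^0$ and force
$[s]\in\Omega$. The third is a non-constant affine linear condition on this coset.
So a Zariski open subset of $\sC$ is a bundle of affine lines over
$(\CC^*)^3\setminus B$. Its fundamental group is $\ZZ^3$, and $\pi_1(\sC)$ is
abelian by (T1).

\emph{Step 3: monodromy.} Let $U\subset\Omega$ be the fibre of $M$ over $\ell_0$.
The groups $\pi_1(\tX_s,p)$ form a local system on the total space of the fibre
bundle $(\tX_s)_{s\in U}$. Let $\Pi$ be its stalk. Restriction to the part $\sC_U$ of
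$\sC$ over $U$ gives a representation
\[
\rho\colon\pi_1(\sC_U)\to\Aut\Pi .
\]
By Step 1 and (T2), its image contains all inner automorphisms.

We claim that $\rho$ factors through $\pi_1(\sC)$. A divisorial component of
$\sC\setminus\sC_U$ lies over a surface $\Delta\subset\Omega$. Every component of a
curve $C_{s,a_*}$ meets the quadric $P_2$, and so contains some $p_i$. Hence our
divisor contains $\Delta\times\{p_i\}$ for some $i$. As a meridian we can take
$\partial\mathbb D\times\{(a_*,p_i)\}$, where $\mathbb D\subset\Omega$ is a small
disc transversal to $\Delta$ at a general point. Slide this loop along $E_i$ to
$\partial\mathbb D\times\{(a,p_i)\}$ with $a$ general. By Lemma \ref{lem:div}, after
shrinking $\mathbb D$, the pointed curves $(C_{s,a},p_i)$ form a smooth family over
all of $\mathbb D$. So the loop acts trivially on $\pi_1(C_{s,a},p_i)$, and by (T2)
it acts trivially on $\Pi$. The claim follows from (T1).

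By Step 2, the group of inner automorphisms of $\Pi$ is therefore abelian, and $\Pi$
is nilpotent. Its abelianization is trivial by Proposition \ref{prop:godeaux}. Hence
$\Pi=1$.
\end{proof}

\subsection{Local completeness}\label{sec:complete}

We reverse the construction. Let $X$ be a marked numerical Godeaux surface with base
points $p_0,\dots,p_3$, and let $x_0,x_1$ be a basis of $H^0(2K)$. Since
$H^0(K)=H^1(-K)=0$, the Koszul complex of $x_0,x_1$ shows that no non-zero section of
$3K$ vanishes at all four base points. So $H^0(3K)$ has a basis $y_0,\dots,y_3$ with
$y_i(p_j)=0$ and $y_i(p_i)\ne0$. Near $p_i$ write $y_i=\tau_i^3$ with a 2-form
$\tau_i$. Then $\xi_0=x_0/\tau_i^2$ and $\xi_1=x_1/\tau_i^2$ are local coordinates,
and $\tau_i=h_i(\xi)\,d\xi_0\wedge d\xi_1$. Multiplying $\tau_i$ by $c$ multiplies
$h_i(0)$ by $c^5$. After rescaling the $y_i$ we may thus assume that $h_i(0)=1$.

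For $(u,v)\ne0$ let $C$ be the curve $ux_1=vx_0$. Let $x$ be a linear form in
$x_0,x_1$ with $x(u,v)=1$. Near $p_i$ the curve is parametrized by
$\xi=(\varepsilon u,\varepsilon v)$, where $\varepsilon=x/\tau_i^2$. For a cubic $G$,
the Poincar\'e residue of the 2-form $G(y)/(x^3(ux_1-vx_0))$ is a section of
$\omega_C$ with poles only at the $p_i$. Up to a common sign, it equals
$(G/y_i^3)\,h_i\,d\varepsilon/\varepsilon^3$ near $p_i$. Let $h_i'$ be the linear
part of $h_i$, and put $\varepsilon_i=\varepsilon-h_i'(u,v)\varepsilon^2$. Then
\[
h_i\frac{d\varepsilon}{\varepsilon^3}
=(1+\alpha_i\varepsilon_i^2+\cdots)\frac{d\varepsilon_i}{\varepsilon_i^3},\qquad
\frac{y_j}{y_i}=a_{ij}\varepsilon_i+\beta_{ij}\varepsilon_i^2+\cdots,
\]
where the $a_{ij}$ are linear in $(u,v)$. The residue theorem for $G=y_i^3$,
$y_i^2y_j$ and $y_iy_jy_k$ gives in turn
\[
\alpha_i=0,\qquad\beta_{ij}=-a_{ji}^2,\qquad q_l(a)=0 .
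\]
Suppose that $a(u,v)$ parametrizes a good line $\ell$. We have just shown that
$|3K|$ maps the divisor $x^3=0$ of $C$ onto $Z_a$. Since $H^0(\sO_C)=\CC$ and
$H^0(\sO_C(3K))=V$, all $P\in I_2(a)$ and $G\in I_3(a)$ satisfy equations
\begin{equation}\label{eq:back}
P=f(P)\,x^3,\qquad G=g(G)\,x^3\qquad\text{on }C .
\end{equation}
These define a section $s=(f,g)\in T_\ell$.

Let the torus $(\CC^*)^4/\CC^*$ act by $a_{ij}\mapsto\nu_i\nu_j^2a_{ij}$ on $Q$ and
by $y_j\mapsto\nu_j^2y_j$ on $\PP^3$. The substitution
$\varepsilon_i\mapsto\nu_i^3\varepsilon_i$ shows that $a\mapsto Z_a$ is equivariant.
So the torus acts on $M$ and preserves the marked surfaces. The stabilizers are
finite because $\Aut X_s$ is finite.

For a good point $a$, the scheme $Z_a$ determines $\theta$ up to a scalar. Hence it
determines the leading coefficients of the parameters $\varepsilon_i$ up to signs and
a common factor. So it determines $a\in\PP^{11}$ up to the signs of the rows, that
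is, up to $\nu\in\{\pm1\}^4$. Also, $\tX_s$ determines $s$ up to a scalar. It
follows that the reverse construction, applied to $X_s$, returns $(\ell,[s])$ up to
the torus. A surface has only 24 markings, so each isomorphism class in $M$ is a
finite union of orbits.

Finally, consider a deformation of $X_s$ over a germ. The pluricanonical sections
extend because $H^1(nK)=0$, and the base points extend because they are simple. So
the reverse construction can be carried out over the germ. As the conditions defining
$M$ are open, it gives a map from the germ to $M$. After a translation by the torus,
this map sends the origin to $(\ell,[s])$. By \eqref{eq:back}, the sections
$x_0,x_1,y_0,\dots,y_3$ map the blown-up deformation to the pullback of the family
$(\tX_s)$. This morphism is an isomorphism on the central fibre and hence an
isomorphism. So the family is locally complete, and Corollary \ref{cor:main} is
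proved.\qed

\subsection{The unfolding equations}

We recall the linear system of \cite{SS}, Section 3. It is the equation $d_1'd_2=0$
for the unknown blocks $o,n,c$ of the matrices
\[
d_1'=\begin{pmatrix}a&b_1&c\\0&e&b_2\end{pmatrix},\qquad
d_2=\begin{pmatrix}o&n&b_3\\-n^t&b_4&p\\-b_3^t&-p^t&0\end{pmatrix}.
\]
The column blocks have sizes $6,12,8$, the matrix $d_1'$ has $4+3$ rows, and $d_2$ is
skew-symmetric. The blocks $b_1,\dots,b_4$ are fixed matrices of linear forms in $y$.
The columns of $b_3$ are a basis of the linear syzygies of the six monomials
$y_iy_j$, and $b_3,b_4$ have ranks $5,8$. The blocks $a,e,p$ are linear in $(u,v)$
and are determined by $\ell$. The unknowns $n,c$ are quadratic in $(u,v)$, and $o$ is
bilinear in $(u,v)$ and $y$. One may add multiples of the first six basis vectors to
the last eight by a $6\times8$ matrix $\gamma$ of linear forms in $(u,v)$. In
\cite{SS} these 48 entries are used to reduce the 60 coefficients of $o$ to 12, and
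then $n$ is eliminated. So the solution space in Theorem \ref{thm:main} is the space
of solutions $(o,n,c)$ modulo $\gamma$.

Label the rows of $d_1'$ by $z_0,\dots,z_3$ and $w_2-w_0$, $w_1-w_2$, $w_3-w_2$. With
the matrices printed in \cite{SS}, the equations $ab_3+b_1p=0$ and $eb_4=b_2p^t$
defining $p$ and $e$ give $e$ the columns $(-1)^ia_{ij}(w_i-w_j)$. Put the row
$b_0=(y_iy_j,0,0)$ on top of $d_1'$, and rescale the $z_i$ to pass to our
coordinates. For $c=0$ the 26 columns then become
\[
y_iy_j-a_{ij}z_i-a_{ji}z_j,\qquad y_jz_i-a_{ij}(w_i-w_j),\qquad y_i(w_j-w_k).
\]
By \eqref{eq:rel} these relations hold in $A$, with $w_i=\varepsilon_i^2$.

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
We apply Gaussian elimination over $\CC[y]$ at a fixed point $a\in\ell$. Give the
three blocks of basis vectors of the source $F$ of $d_1'$ the degrees $2,3,4$, and
view $d_2$ as an element of $\bigwedge^2F$. Its known part has degree 7, and $(o,n)$
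is an arbitrary element of degree 5.

First let $o=n=c=0$. As $a$ is good, the blocks $a$ and $e$ have ranks 4 and 3. So
$N=\ker d_1'$ is a free summand of $F$ with $2,9,8$ generators in degrees $2,3,4$,
and $d_2\in\bigwedge^2N$. In degrees 2 and 3, the module presented by the 26
relations is spanned by $y_i^2,z_i$ and by $y_i^3,y_iz_i,w_i-w_0$ respectively. So it
injects into $A$ in these degrees, and $b_0(N)$ is the ideal of $Z_a$.

The block $p$ has rank 8, since $b_3$ would map a vector in its kernel to a linear
syzygy between the two quadrics. After a homogeneous change of basis in $N$, the
element $d_2$ is therefore the sum of a constant non-degenerate form on 16 generators
and a skew $3\times3$ block on generators of degrees $2,2,3$. As $b_0d_2=0$, the row
$b_0$ kills the former generators and maps the latter to generators $P_1,P_2,G$ of
the ideal of $Z_a$. For the same reason the block is a constant multiple of their
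Koszul matrix. The constant is not zero: the rank of $d_2$ does not change when $a$
is rescaled, and in the limit $a=0$ it is $5+8+5=18$.

Now restore the unknowns. Since the block $a$ is surjective, some $\gamma$ makes
$c=0$. The equations then say exactly that $(o,n)\in\bigwedge^2N$. The remaining
$\gamma$ take values in $\ker a$, and exactly one of them removes the terms of
$(o,n)$ which involve the 16 split generators. What is left is an arbitrary term of
degree 5 in the $3\times3$ block. In other words, up to the constant factor and
signs, the entries of this block become
\[
P_1-f_1,\qquad P_2-f_2,\qquad G-\lambda
\]
for an arbitrary $(f_1,f_2,\lambda)\in\sE_a$. These are the equations \eqref{eq:aff}.
They generate the ideal of $18\times18$ Pfaffians of $d_2$, so the element of $\sE_a$
is independent of all choices. It depends linearly on $(o,n,c)$. The twist agrees
with that of $\sE$, because the Pfaffians are homogeneous for $\deg u=\deg v=2$ and
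$\deg y_i=3$.

The pointwise solutions thus form an extension of $\sE$ by the bundle $\sO(1)^{48}$
of the matrices $\gamma$. As $H^1(\sO(1))=0$, the global solutions modulo $\gamma$
form the space $T_\ell$.
\end{proof}

In \cite{SS}, the model of the surface in $\PP(2^2,3^4)$ is the locus where $d_2$
drops rank. We have just seen that this locus is given by \eqref{eq:aff} for
$(u,v)\neq0$. So the two constructions produce the same surfaces.

\section{Summary and outlook}

The dominant family has been obtained from the identities \eqref{eq:rel}, the degrees
of a few bundles on $\PP^1$, and the single line $\ell_0$. Two side statements of
\cite{SS} are neither used nor reproved here. One is that the Barlow surfaces are
deformation equivalent to the members of the family. The other is the irreducibility
of the whole of $F_1(Q)$, which \cite{SS} quotes from a numerical computation in
\cite{Stenger} and which says that our open set $L$ is dense.

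The reverse construction of Section \ref{sec:complete} produces the linear forms
$a_{ij}$ for every marked numerical Godeaux surface. To classify these surfaces along
the same lines, one would have to treat the cases in which the $a_{ij}$ do not
parametrize a regular line.

\end{document}
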